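\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Lap{\mathcal{L}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Families of extremizers of an uncertainty principle]{Two families of extremizers of the uncertainty principle for the smoothest average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant and the extremizers in the inequality
$$\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C\norm{\mu}_{TV}^{\alpha+\beta},\qquad\mu\geq0,$$
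on two-dimensional regions of exponents $(\alpha,\beta)$. For small $\alpha$, the Fourier transform of the extremizer is a bandlimited minorant of $|\xi|^{-\beta}$ built from a Bessel function. For large $\alpha$, it comes from a conformal map and does not depend on $\alpha$. We also determine when the sphere is extremal. In dimensions $3$ and $5$ these results cover all $0<\beta\leq2$ and all $\alpha\notin(1,2)$. On the line, the best constant for $\alpha=\beta=1$ is $\pi^2/(112\zeta(3))$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Steinerberger \cite{St} asked which way of averaging a function at a prescribed scale gives the smoothest result. Suppose that the average is the convolution with a probability measure $\mu$ on $\R^d$, that its scale is measured by the moment of order $\alpha$, and that smoothness is measured by the $L^2$ norm of the derivative of order $\beta$. By Plancherel's theorem, the best averages are then the extremizers of
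\begin{equation}\label{eq:unc}
\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C^*_{\alpha,\beta,d}\norm{\mu}_{TV}^{\alpha+\beta},\qquad \mu\geq0.
\end{equation}
He studied the case $\beta=d=1$ and listed the case $\beta\neq1$ as an open problem.

Saucedo and Tikhonov \cite{ST} showed that \eqref{eq:unc} has a positive best constant and an extremizer for all $\alpha,\beta>0$. Their main theorem \cite[Theorem 1.4]{ST} identifies an extremizer in four cases:
\begin{itemize}
\item the interval, for $\beta=d=1$ and $\alpha\geq2$, as conjectured in \cite{St};
\item the triangle function, for $(\alpha,\beta,d)=(1,2,1)$;
\item the function $|x|^{-1}$ on the unit ball, for $(\alpha,\beta,d)=(1,2,3)$;
\item the sphere, for $d=3$, if $\beta<1$ and $\alpha\geq2$, or if $\beta=1$ and $\alpha\geq(\frac\pi2-1)^{-1}$.
\end{itemize}
A discrete problem, in which the support is fixed instead of a moment, has been solved for differences of order at most three by Kravitz and Steinerberger \cite{KS}, Richardson \cite{Ri}, and Gait\'an, Garz\'on and Madrid \cite{GGM}.

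This paper has three goals. First, we show that the two isolated cases with $\alpha=1$ belong to an explicit family of extremizers in which both $\alpha$ and $\beta$ vary. Second, we embed the interval in another family, which covers all orders $0<\beta\leq2$. On the line, the condition $\alpha+\beta=3$ gives a sharp boundary for both families. Third, we find the range in which the sphere is extremal in dimensions $d\geq3$. As a consequence, we answer a question from \cite{ST} about the decay of $\widehat\mu$.

\vspace{0.4cm}
{\it Notation and definitions.}

We write $\mathcal M^+(\R^d)$ for the finite non-negative Borel measures, and we put $\widehat\mu(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}d\mu(x)$. For $\nu>-1$, let
$$j_\nu(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z),$$
so that $j_\nu(0)=1$ and $j_{-1/2}=\cos$. The \emph{profile} of a radial measure or distribution $\mu$ is the function $\varphi$ with $\widehat\mu(\xi)=\varphi(2\pi|\xi|)$. Thus $\varphi(t)=\int j_{d/2-1}(t|x|)\,d\mu(x)$. Orthogonal projection to a lower dimension preserves the profile.

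\begin{definition}
For $0\neq\mu\in\mathcal M^+(\R^d)$, let
$$C_{\alpha,\beta,d}(\mu)=\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\norm{\mu}_{TV}^{-\alpha-\beta},$$
with the value $\infty$ if the first factor is infinite. We denote the infimum by $C^*_{\alpha,\beta,d}$ and call $\mu$ an \emph{extremizer} if it attains the infimum. Uniqueness is always understood up to \emph{rescaling}, that is, dilation and multiplication by a positive constant.
\end{definition}

\vspace{0.4cm}
{\it Main results.}

We begin with moments of low order. For $0<\alpha<2$, put $A=j_{-\alpha/2}$ and
$$F_s(t)=\frac{1-A(t)^2/A(is)^2}{s^2+t^2}\quad(s\geq0),\qquad\sigma_\beta=\frac2\pi\sin\frac{\pi\beta}2.$$
Define
$$\Phi_{\alpha,\beta}(t)=\begin{cases}
\sigma_\beta\int_0^\infty F_s(t)\,s^{1-\beta}ds,&0<\beta<2,\\[2pt]
F_0(t),&\beta=2,\\[2pt]
\sigma_\beta\int_0^\infty\big(F_s(t)-F_0(t)\big)s^{1-\beta}ds,&2<\beta<4.
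\end{cases}$$
This function minorizes $|t|^{-\beta}$ and touches it at the zeros of $A$. Minorants of this kind were constructed by Carneiro and Littmann \cite{CL} for a weighted Beurling--Selberg problem.

\begin{theorem}\label{th:bessel}
Assume one of the following:
\begin{enumerate}
\item $0<\alpha\leq1$, $0<\beta\leq2$ and $2\leq d\leq7-2\alpha$;
\item $\frac12\leq\alpha\leq\frac43$, $0<\beta\leq3-\alpha$ and $d=1$;
\item $\frac43<\alpha\leq\frac32$, $0<\beta\leq1$ and $d=1$.
\end{enumerate}
Then $\Phi_{\alpha,\beta}$ is the profile of an extremizer supported in $\{|x|\leq2\}$, and this is the only even extremizer. If $\lambda_k$ are the positive zeros of $A$, then
$$C^*_{\alpha,\beta,d}=\frac1{(2\pi)^{\alpha\beta}}\Bigg(\frac{\beta\,\Gamma(1-\frac\alpha2)\Gamma(\frac{d+\alpha}2)}{(\alpha+\beta)\Gamma(\frac d2)}\Bigg)^{\beta}\Bigg(\sum_{k=1}^\infty\frac{2(\alpha+\beta)}{\lambda_k^{\beta+2}A'(\lambda_k)^2}\Bigg)^{-\alpha}.$$
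The conclusion fails if the condition $d\leq7-2\alpha$ in \textup{(1)}, or the condition $\beta\leq3-\alpha$ in \textup{(2)}, is violated.
\end{theorem}

For $\alpha=1$ we have $A=\cos$, and the series can be summed.

\begin{corollary}
For $0<\beta\leq2$ and $1\leq d\leq5$,
$$C^*_{1,\beta,d}=\frac{\pi^2}{2(1+\beta)(2^{\beta+2}-1)\zeta(\beta+2)}\Bigg(\frac{\beta\sqrt\pi\,\Gamma(\frac{d+1}2)}{2(1+\beta)\Gamma(\frac d2)}\Bigg)^\beta.$$
In particular, $C^*_{1,1,1}=\pi^2/(112\,\zeta(3))$.
\end{corollary}

Our second family concerns moments of high order. For $0<\beta<2$, let $\theta$ be the conformal map of $\{\Re z>0\}$ onto
$$\Omega_\beta=\Big\{a+ib:\ a>\arctan\Big(\cot\frac{\pi\beta}2\,\tanh|b|\Big)\Big\}$$
with $\theta(0)=0$ and $\theta(z)/z\to1$ at infinity. For $\beta=2$, let $\theta(z)=\sqrt{z^2+\pi^2/4}-\pi/2$. Set
$$\phi_\beta(z)=z^{-\beta}\sin\theta(z).$$
For example, $\phi_1(z)=z^{-1}\sin z$ and $\phi_2(z)=-z^{-2}\cos\sqrt{z^2+\pi^2/4}$. Representations of this type are classical in weighted Chebyshev approximation, see \cite{EY}. The function $\phi_2$ is the continuous analogue of the extremal polynomial in \cite{Ri}.

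\begin{theorem}\label{th:comb}
Let $0<\beta\leq2$, and let $d\leq\min(3,2\beta+1)$ or $(\beta,d)=(2,4)$. Then $\phi_\beta$ is the profile of a measure $\mu_{\beta,d}\in\mathcal M^+(\R^d)$ supported in the unit ball. It is the unique extremizer whenever
\begin{equation}\label{eq:range}
\alpha=2\qquad\text{or}\qquad\alpha\geq\max(2,3-\beta).
\end{equation}
In particular,
$$C^*_{2,\beta,d}=\frac{\big(-d\,\phi_\beta''(0)\big)^\beta}{(2\pi)^{2\beta}\phi_\beta(0)^{2+\beta}}.$$
If $d=1$ and $\beta\leq1$, then $\mu_{\beta,1}$ is not an extremizer for any $\alpha$ outside \eqref{eq:range}.
\end{theorem}

The uniform measure $\delta_{\mathbb S^{d-1}}$ on the sphere has a finite quotient only for $\beta\leq\frac{d-1}2$. Our third result says when it is extremal; compare \cite[Remark 1.7(ii)]{ST}.

\begin{theorem}\label{th:sphere}
Let $d\geq3$, $0<\beta\leq\frac{d-1}2$ and $j=j_{d/2-1}$. Let $\lambda$ be the first positive critical point of $t^\beta j(t)$, and put $\alpha_0=\beta j(\lambda)/(1-j(\lambda))$. Then $\alpha_0<2$. For $\alpha\geq\alpha_0$, the measure $\delta_{\mathbb S^{d-1}}$ is the only radial extremizer, and
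$$C^*_{\alpha,\beta,d}=\big((\lambda/2\pi)^\beta j(\lambda)\big)^\alpha.$$
If $(\beta,d)\neq(1,3)$, it is not an extremizer for any $\alpha<\alpha_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The three theorems contain all cases of \cite[Theorem 1.4]{ST}. They settle the whole range $0<\beta\leq2$ in each of these situations: $2\leq d\leq5$ and $\alpha\leq1$; $d=3$ or $d\geq5$, and $\alpha\geq2$; $d=1$ and $\alpha\in[\frac12,1]\cup\{2\}\cup[3,\infty)$.
\item It is asked in \cite[Remark 1.7(iii)]{ST} whether, for $\beta<\frac{d-1}2$, the Fourier transform of an extremizer always decays like $|\xi|^{-(d-1)/2}$. It does not. In Theorem \ref{th:bessel} we have $\Phi_{\alpha,\beta}(\lambda_k)=\lambda_k^{-\beta}$ for all $k$, so $(\alpha,\beta,d)=(1,\frac12,3)$ is a counterexample.
\item We do not solve the problem for all parameters. Most of the range $\beta>2$ and much of the strip $1<\alpha<2$ remain open. For $\beta=d=1$, the missing exponents are $\alpha\in(0,\frac12)\cup(\frac32,2)$. By Theorem \ref{th:comb}, the interval is not extremal for any of them.
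\end{enumerate}
\end{remark}

\vspace{0.4cm}
{\it Structure of the paper.}
Section \ref{sec2} contains a form of the duality argument of \cite{ST} and a positivity lemma for Volterra equations. The latter takes the place of the periodicity used in \cite{ST}, since our dual functions are in general not periodic. Theorems \ref{th:bessel}, \ref{th:comb} and \ref{th:sphere} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The Appendix collects inequalities for Bessel functions. Standard formulas for these functions are taken from \cite{Wa}.

\section{Two auxiliary lemmas}\label{sec2}

The first lemma is a variant of \cite[Lemma 3.2]{ST}, supplemented by a scaling identity.

\begin{lemma}\label{lem:dual}
Let $0<\lambda_1<\lambda_2<\cdots$ be a finite or infinite sequence, and let $\kappa>0$, $D\in\R$ and $c_k\in\R\setminus\{0\}$ with $\sum|c_k|<\infty$. Assume that
$$H_d(r)=\kappa r^\alpha-D+\sum_kc_kj_{d/2-1}(\lambda_kr)\geq0,\qquad r\geq0.$$
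Let $\mu\in\mathcal M^+(\R^d)$ be radial with profile $\varphi$. Assume that $H_d(|x|)=0$ on the support of $\mu$, that $t^\beta|\varphi(t)|\leq1$ for $t>0$, and that $\lambda_k^\beta\varphi(\lambda_k)=\operatorname{sgn}c_k$. Then $\mu$ is an extremizer, and
\begin{equation}\label{eq:virial}
\kappa\int|x|^\alpha d\mu=\frac{\beta D\varphi(0)}{\alpha+\beta},\qquad\sum_k|c_k|\lambda_k^{-\beta}=\frac{\alpha D\varphi(0)}{\alpha+\beta}.
\end{equation}
Every extremizer has a rescaling $\tilde\mu$ of mass $\varphi(0)$ which is supported in $\{H_d(|x|)=0\}$, satisfies $|\widehat{\tilde\mu}(\xi)|\leq|2\pi\xi|^{-\beta}$, and has $\widehat{\tilde\mu}=\widehat\mu$ on the spheres $2\pi|\xi|=\lambda_k$.
\end{lemma}

\begin{proof}
Put $S=\sum|c_k|\lambda_k^{-\beta}$ and $M(\tilde\mu)=\sup|2\pi\xi|^\beta|\widehat{\tilde\mu}(\xi)|$. The integral of $j_{d/2-1}(\lambda|x|)$ against $\tilde\mu\geq0$ is the mean of $\widehat{\tilde\mu}$ over the sphere $2\pi|\xi|=\lambda$. Therefore
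\begin{equation}\label{eq:weak}
0\leq\int H_d(|x|)\,d\tilde\mu\leq\kappa\int|x|^\alpha d\tilde\mu-D\norm{\tilde\mu}_{TV}+S\,M(\tilde\mu),
\end{equation}
with equality throughout for $\tilde\mu=\mu$. Any competitor can be rescaled to have mass $\varphi(0)$ and $M(\tilde\mu)=1$. Then \eqref{eq:weak} says that its moment is at least that of $\mu$. The conditions for equality give the last assertion.

Applied to the dilates of $\mu$, inequality \eqref{eq:weak} shows that $y^\alpha\kappa\int|x|^\alpha d\mu-D\varphi(0)+y^{-\beta}S$ attains its minimum value $0$ at $y=1$. This gives \eqref{eq:virial}.
\end{proof}

In Sections \ref{sec3} and \ref{sec4} we construct a function of one variable,
\begin{equation}\label{eq:H}
H(x)=|x|^\alpha-D+\sum_kc_k\cos\lambda_kx,
\end{equation}
and take $H_d(r)$ to be the mean of $H(r\omega_1)$ over $\omega\in\mathbb S^{d-1}$. This has the form required above, with
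$$\kappa=\kappa_d=\frac{\Gamma(\frac d2)\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,\Gamma(\frac{d+\alpha}2)}.$$

The second lemma is a version of a familiar fact from renewal theory. Here $(P*h)(x)=\int_0^xP(u)h(x-u)\,du$.

\begin{lemma}\label{lem:volterra}
Let $P\in L^1(0,1)$ be non-increasing with $\inf P>0$, and let $h\in C[0,1]$ with $h(0)=0$. If $P*h$ has a continuous positive derivative on $(0,1]$, then $h>0$ on $(0,1]$.
\end{lemma}

\begin{proof}
We first show that $h\geq0$ as soon as $P*h$ is non-decreasing. After convolving $h$ with a smooth probability density supported in a short interval $[0,\varepsilon]$, we may assume that $h\in C^1$. Suppose that $h$ has a negative minimum at $x_0$. Let $u_y$ be the length of $\{u<x_0:P(u)>y\}$. Then
$$(P*h)'(x_0)=\int_0^{x_0}P(u)h'(x_0-u)\,du=\int_0^\infty\big(h(x_0)-h(x_0-u_y)\big)dy.$$
The last integrand is non-positive, and it equals $h(x_0)<0$ for $y<\inf P$. This is a contradiction.

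Now fix $x_1\in(0,1)$. For small $\varepsilon>0$, the previous step applies to $h-\varepsilon(x-x_1)_+$. Hence $h>0$ on $(x_1,1]$.
\end{proof}

\section{Proof of Theorem \ref{th:bessel}}\label{sec3}

In this section $\gamma=\alpha/2$ and $\Phi=\Phi_{\alpha,\beta}$. Recall that $A(z)=\prod_k(1-z^2/\lambda_k^2)$. For $\alpha\leq1$, the function $A$ is the profile of a probability measure on $[-1,1]$.

We will use a theorem of Alzer \cite[Theorem 10]{Al}. If $0<p_1\leq\dots\leq p_n$, $0<q_1\leq\dots\leq q_n$ and $\sum_{i\leq l}p_i\leq\sum_{i\leq l}q_i$ for every $l$, then $\prod_i\Gamma(x+p_i)/\Gamma(x+q_i)$ is completely monotonic on $(0,\infty)$. By Bernstein's theorem, its values at $x=0,1,2,\dots$ are then the moments of a non-negative measure on $[0,1]$.

\begin{lemma}\label{lem:pd}
The function $\Phi$ is the profile of a measure in $\mathcal M^+(\R^d)$ supported in $\{|x|\leq2\}$ in both of the following cases:
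\begin{enumerate}[label=(\alph*)]
\item $0<\beta\leq2$, $\min(1,\frac d2)\leq2-\alpha$ and $d\leq7-2\alpha$;
\item $2<\beta<4$, $\alpha\leq1$ and $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The series for a product of Bessel functions gives $A(z)^2=\sum_{m\geq0}b_m(-z^2)^m$, where
$$b_{m+1}=\frac{c\,\Gamma(m+\frac{3-\alpha}2)}{\Gamma(m+2-\alpha)\Gamma(m+2-\frac\alpha2)\Gamma(m+2)},\qquad c=c(\alpha)>0.$$
Dividing $A(is)^2-A(t)^2$ by $s^2+t^2$, we get
$$A(is)^2F_s(t)=\sum_{n\geq0}s^{2n}\Psi_n(t),\qquad\Psi_n(t)=\sum_{k\geq0}b_{n+k+1}(-t^2)^k.$$
As a function of $k$, the quantity $k!\,\Gamma(k+\frac d2)\,b_{n+k+1}$ is a multiple of a ratio of gamma functions with parameters
$$\{p_i\}=\Big\{1,\frac d2,n+\frac{3-\alpha}2\Big\},\qquad(q_i)=\Big(n+2-\alpha,\ n+2-\frac\alpha2,\ n+2\Big).$$
Alzer's conditions for $l=1,2$ follow from $\min(1,\frac d2)\leq2-\alpha$. The condition for $l=3$ follows from $d\leq7-2\alpha$. Since
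$$j_{d/2-1}(2t\sqrt y)=\Gamma(\tfrac d2)\sum_{k\geq0}\frac{(-t^2)^ky^k}{k!\,\Gamma(k+\frac d2)},$$
each $\Psi_n$ is a positive mixture of the functions $j_{d/2-1}(2t\sqrt y)$ with $0\leq y\leq1$.

Thus $F_s$ is the profile of a non-negative measure in $\{|x|\leq2\}$. Its mass $F_s(0)$ is $O(\min(1,s^{-2}))$, so we may integrate in $s$.

(b) Write $F_s=\psi_s\cdot(1+A/A(is))$, where $\psi_s(t)=(1-A(t)/A(is))/(s^2+t^2)$. For $u(r)=A(isr)$ and $v(r)=A(tr)$, Bessel's equation gives
$$\big(r^{1-\alpha}(u'v-uv')\big)'=(s^2+t^2)r^{1-\alpha}uv.$$
Integrating this over $(0,y)$, and then integrating $(v/u)'$ over $(0,1)$, we obtain
$$\psi_s(t)=\iint_{0<r<y<1}\frac{A(isr)}{A(isy)^2}\Big(\frac ry\Big)^{1-\alpha}A(tr)\,dr\,dy.$$
By the product formula for $A$, both $A(isr)/A(isy)^2$ and $1/A(is)$ decrease with $s$. Hence $F_0-F_s$ is the profile of a non-negative measure on $[-2,2]$. Its mass is $O(\min(s^2,1))$, and $\sigma_\beta<0$.
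\end{proof}

Next, the identity $t^{-\beta}=\sigma_\beta\int_0^\infty s^{1-\beta}(s^2+t^2)^{-1}ds$, valid for $0<\beta<2$, shows that
\begin{equation}\label{eq:W}
\Phi(t)=t^{-\beta}-A(t)^2W(t),\qquad t>0,
\end{equation}
where $W(t)=t^{-2}$ for $\beta=2$, and otherwise
$$W(t)=\begin{cases}
\displaystyle\sigma_\beta\int_0^\infty\frac{s^{1-\beta}\,ds}{(s^2+t^2)A(is)^2},&0<\beta<2,\\[10pt]
\displaystyle t^{-\beta}+\sigma_{\beta-2}\int_0^\infty\frac{(1-A(is)^{-2})\,s^{1-\beta}}{s^2+t^2}\,ds,&2<\beta<4.
\end{cases}$$
In all cases $W>0$, and $t^2W(t)$ has a positive limit at infinity. Lemma \ref{lem:lower} shows that $t^\beta A^2W\leq2$ under the hypotheses of the theorem. Thus
\begin{equation}\label{eq:adm}
t^\beta|\Phi(t)|\leq1,\qquad\Phi(\lambda_k)=\lambda_k^{-\beta}.
\end{equation}

We now construct the dual function. Put
\begin{equation}\label{eq:ck}
D=\frac{\Gamma(\frac12+\gamma)\Gamma(1-\gamma)}{\sqrt\pi},\qquad
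c_k=\frac{4\Gamma(1+\alpha)\sin\pi\gamma}{\pi\lambda_k^{2+\alpha}J_{-\gamma}'(\lambda_k)^2}=\frac{2\alpha D}{\lambda_k^2A'(\lambda_k)^2}.
\end{equation}
The first assertion of the next lemma is an instance of the quadrature formula at Bessel zeros \cite{GR}. The second is what allows us to deal with competitors of arbitrary support.

\begin{lemma}\label{lem:Hbessel}
Let $0<\alpha<2$. With the coefficients \eqref{eq:ck}, we have $\sum c_k=D$. The function \eqref{eq:H} vanishes on $[-2,2]$ and is positive on $(2,3]$.
\end{lemma}

\begin{proof}
The function $z^{-\alpha}J_\gamma(z)/J_{-\gamma}(z)$ is even and meromorphic. It is $O(|z|^{-\alpha})$ on the circles $|z|=\pi(k+\frac{1-\alpha}4)$. Computing its residues with the Wronskian of $J_{\pm\gamma}$, we find
$$\Gamma(1+\alpha)\,s^{-\alpha}\frac{I_\gamma(s)}{I_{-\gamma}(s)}=\sum_k\frac{c_k\lambda_k^2}{s^2+\lambda_k^2}.$$
At $s=0$ this reads $\sum c_k=D$. Hence the Laplace transform of $H$ is
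$$\Lap H(s)=\frac{\Gamma(1+\alpha)}{s^{1+\alpha}}\Big(1-\frac{I_\gamma(s)}{I_{-\gamma}(s)}\Big)=\frac{c\,K_\gamma(s)}{s^{1+\alpha}I_{-\gamma}(s)}.$$
Here and below, $c$ denotes various positive constants. The right-hand side is $O(|s|^{-1-\alpha}e^{-2\Re s})$ for $\Re s\geq1$. Therefore $H=0$ on $[0,2]$.

Let $h(x)=H(2+x)$ and $e(x)=(x(2+x))^{\gamma-1/2}$. We have $A(is)=c\,s^\gamma I_{-\gamma}(s)$ and $s^{-\gamma}K_\gamma(s)=c\,e^{-s}\Lap e(s)$, so
\begin{equation}\label{eq:lap}
e^{-s}A(is)\,\Lap h(s)=c\,s^{-1}\Lap e(s).
\end{equation}
If $\alpha<1$, Poisson's integral gives $e^{-s}A(is)=\Lap P$ with $P(u)=c\,(u(2-u))_+^{-\gamma-1/2}$. This kernel decreases on $(0,1)$, and \eqref{eq:lap} says that $(P*h)'=ce$.

If $\alpha\geq1$, we use $A=j_{1-\gamma}+zj_{1-\gamma}'/(2-\alpha)$. The function $j_{1-\gamma}$ is the profile of the probability density $f(t)=c(1-t^2)_+^{(1-\alpha)/2}$. Hence $s^{-1}e^{-s}A(is)=\Lap P$, where
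$$P(1-t)=\int_t^\infty f+\frac{tf(t)}{2-\alpha}.$$
On $(0,1)$ the right-hand side is positive, with derivative $((\alpha-1)f+tf')/(2-\alpha)\geq0$. Now \eqref{eq:lap} says that $(P*h)'(x)=c\int_0^xe$.

In both cases, Lemma \ref{lem:volterra} gives $h>0$ on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bessel}]
\textbf{Step 1: extremality.} If $\frac12\leq\alpha\leq\frac32$, then Lemmas \ref{lem:Hbessel} and \ref{lem:far}(a) give $H>0$ on $(2,\infty)$. If $\alpha\leq\frac12$, then Lemmas \ref{lem:Hbessel} and \ref{lem:far}(b) give $H_2>0$ on $(2,\infty)$. For $d>2$, $H_d(r)$ is a mean of $H_2$ over $[0,r]$ with a positive weight. So in all cases of the theorem, $H_d$ vanishes on $[0,2]$ and is positive on $(2,\infty)$.

By Lemma \ref{lem:pd} and \eqref{eq:adm}, Lemma \ref{lem:dual} applies. From \eqref{eq:virial} and \eqref{eq:ck} we get
$$\Phi(0)=\sum_k\frac{2(\alpha+\beta)}{\lambda_k^{\beta+2}A'(\lambda_k)^2},\qquad
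C^*_{\alpha,\beta,d}=\frac1{(2\pi)^{\alpha\beta}\Phi(0)^\alpha}\Big(\frac{\beta D}{(\alpha+\beta)\kappa_d}\Big)^\beta,$$
which is the stated formula.

\textbf{Step 2: uniqueness.} Let $\tilde\mu$ be an even extremizer, rescaled as in Lemma \ref{lem:dual}. Fix a unit vector $\omega$ and put $\varphi(z)=\widehat{\tilde\mu}(z\omega/2\pi)$. This function is even, entire, real on $\R$, and $O(e^{2|\Im z|})$. It satisfies $\varphi(t)\leq t^{-\beta}$, with equality at every $\lambda_k$. So $\varphi-\Phi$ has double zeros at $\pm\lambda_k$.

The entire function $(\varphi-\Phi)/A^2$ is $O(|z|^{1-\alpha})$ on the circles used in Lemma \ref{lem:Hbessel}, hence constant. It vanishes at $0$, so $\varphi=\Phi$.

\textbf{Step 3: sharpness.} Let $\alpha\leq1$ and $\beta\leq2$. By Lemma \ref{lem:pd} with $d=1$, $\Phi$ has exponential type at most $2$. If it is the profile of a measure in $\mathcal M^+(\R^d)$, that measure is supported in $\{|x|\leq2\}$, and so $\Phi(iy)\lesssim y^{-(d-1)/2}e^{2y}$. On the other hand, $F_s(iy)>0$ for all $s$. Keeping only $s\leq1$, we find
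$$\Phi(iy)\gtrsim A(iy)^2y^{-2}\gtrsim y^{\alpha-3}e^{2y}\qquad(y\to\infty).$$
Thus $d\leq7-2\alpha$.

Finally, $\limsup_{t\to\infty}t^{1-\alpha}A(t)^2>0$. By \eqref{eq:W}, $t^\beta\Phi(t)$ is therefore unbounded when $\beta>3-\alpha$.
\end{proof}

\section{Proof of Theorem \ref{th:comb}}\label{sec4}

Write $\phi=\phi_\beta$, $a_\infty=\frac\pi2(1-\beta)$, and $\theta(is)=a(s)+ib(s)$ for $s\geq0$. The first lemma also shows that $\theta$ can be normalized as in the Introduction.

\begin{lemma}\label{lem:theta}
As $z\to\infty$ in the closed right half-plane,
\begin{equation}\label{eq:asym}
\theta(z)=z+a_\infty+O(|z|^{-1}),\qquad\theta'(z)=1+O(|z|^{-2}).
\end{equation}
The function $a$ is monotone, $a(0)=0$, and $a(s)\to a_\infty$ exponentially fast. For $t>0$,
\begin{equation}\label{eq:poisson}
\theta(t)=t+\frac2\pi\int_0^\infty\arctan\frac ts\,da(s).
\end{equation}
The function $\phi$ extends to an even entire function. It is positive on $i\R\setminus\{0\}$ and satisfies $|\phi(z)|\lesssim(1+|z|)^{-\beta}e^{|\Im z|}$.
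\end{lemma}

\begin{proof}
For $\beta=2$, the claims other than \eqref{eq:poisson} are immediate. Let $\beta<2$. Then $\Omega_\beta$ is a symmetric Jordan domain on the Riemann sphere. Take a Riemann map which is real on the positive axis and fixes $0$ and $\infty$.

At infinity, the boundary approaches the line $\Re w=a_\infty$ exponentially fast, together with all derivatives. After an inversion it is therefore a $C^\infty$ arc. By the Kellogg--Warschawski theorem \cite[\S3.3]{Po}, $1/\theta(1/\zeta)$ is smooth up to the boundary near $\zeta=0$, with non-zero derivative. After a dilation of $z$ this gives \eqref{eq:asym}. The properties of $a$ follow from the shape of the boundary.

On the upper part of the boundary,
$$\sin(a+ib)=\cos a\,\sinh b\,\Big(\cot\frac{\pi\beta}2+i\Big),$$
which is a positive multiple of $e^{i\pi\beta/2}$. Thus $\phi(is)>0$, and by reflection $\phi$ extends to an even holomorphic function on $\mathbb C\setminus\{0\}$. The singularity at $0$ is removable, since $\phi$ is even and $o(|z|^{-2})$. The growth bound follows from \eqref{eq:asym}.

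For every $0<\beta\leq2$, the harmonic function $\Re(\theta(z)-z)$ is bounded and has boundary values $a(|s|)$. Poisson's formula and an integration by parts give \eqref{eq:poisson}.
\end{proof}

Let $V$ be entire, real on $\R$, and $O((1+|z|)^{-N}e^{\eta|\Im z|})$ for some $\eta<1$ and all $N$. Write $\sin\theta=\Im e^{i\theta}$ on the positive axis and move the path of integration to the imaginary axis. For $q>0$, this gives
\begin{equation}\label{eq:rotate}
\int_0^\infty t^{q-1}V(t)\sin\theta(t)\,dt=\Im\int_0^\infty e^{i\pi q/2+ia(s)}e^{-b(s)}s^{q-1}V(is)\,ds.
\end{equation}

\begin{lemma}\label{lem:measure}
For $(\beta,d)$ as in Theorem \ref{th:comb}, $\phi$ is the profile of a measure $\mu_{\beta,d}\geq0$ in the unit ball. The measure $\mu_{\beta,1}$ has a density $f$, which is smooth and positive on $(-1,1)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $\beta>1$, then $f(1-)=0$, and $-f'$ is positive and increasing on $(0,1)$.
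\item If $\beta\leq1$, then $f$ is non-decreasing on $(0,1)$, and
\begin{equation}\label{eq:rho}
f(t)=\frac1{\Gamma(\beta)}\int_{(t,1]}(r-t)^{\beta-1}d\rho(r),\qquad0<t<1,
\end{equation}
where $\rho$ is the sum of $\frac12\delta_1$ and a non-negative function in $L^1(0,1)$. This function is positive if $\beta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By projection, it suffices to treat four cases: $d=1$ with $\beta<1$; $d=2$ with $\frac12\leq\beta<1$; $d=3$ with $1\leq\beta\leq2$; and $d=4$ with $\beta=2$.

By the Paley--Wiener theorem, $\phi$ is the profile of a radial distribution $\mu$ supported in the closed unit ball. Apply \eqref{eq:rotate} with $q=d-\beta$ to the profile of a real radial test function supported in the open ball. We find that there $\mu$ equals $f_d(|x|)$, where
$$f_d(r)=c\int_0^\infty s^{d-1-\beta}e^{-b(s)}\sin\Big(\frac\pi2(d-\beta)+a(s)\Big)j_{d/2-1}(irs)\,ds,\qquad c>0.$$
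The angle lies between $\frac\pi2(d-\beta)$ and $\frac\pi2(d+1-2\beta)$. In each of the four cases it therefore lies in $[0,\pi]$. So $f_d$ is non-negative and non-decreasing. It is positive unless $(\beta,d)=(1,3)$.

The integral of $j_{d/2-1}(is|x|)$ over the ball is $O(s^{-(d+1)/2}e^s)$. Hence $f_d$ is integrable over the ball if $\beta>\frac{d-1}2$. The same holds if $\beta=\frac{d-1}2$, because the sine then decays exponentially.

What remains of $\mu$ is a radial distribution supported on the sphere, that is, a finite combination of radial derivatives of $\delta_{\mathbb S^{d-1}}$. At the point $iy$, the profile of the $n$-th derivative has order $y^{n-(d-1)/2}e^y$. The profile of $f_d$ is $o(y^{-(d-1)/2}e^y)$, and $\phi(iy)\sim\frac12y^{-\beta}e^y$. So the remainder is a non-negative multiple of $\delta_{\mathbb S^{d-1}}$, and it is zero if $\beta>\frac{d-1}2$. This proves that $\mu\geq0$.

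If $\beta>1$, then $f(t)=2\pi\int_{|t|}^1f_3(r)r\,dr$, which gives (a). If $\beta=1$, then $f=\frac12$ and $\rho=\frac12\delta_1$.

Let $\beta<1$, so that $f=f_1$. Define on $\R$ the distribution
$$\rho=-\frac1{\Gamma(1-\beta)}\frac d{dt}\int_t^\infty(y-t)^{-\beta}f(y)\,dy.$$
It vanishes on $(1,\infty)$, and Abel inversion gives \eqref{eq:rho}. For $t>0$,
$$\widehat\rho\Big(\frac t{2\pi}\Big)=e^{-i\pi\beta/2}\sin\theta(t)=\tfrac12e^{-it}+\tfrac12e^{-i\pi\beta}e^{it}+O\big((1+t)^{-1}\big).$$
The second term produces a singularity only at $-1$. Thus $\rho-\frac12\delta_1$ is locally in $L^2$ on $(-1,\infty)$.

Now apply \eqref{eq:rotate} with $q=1$ and $V(z)=\int\chi(r)\cos(rz-\frac{\pi\beta}2)\,dr$, where $\chi\in C_c^\infty(0,1)$ is real. On $(0,1)$ we obtain
$$\rho(r)=\frac1{2\pi}\int_0^\infty e^{-b(s)}\Big[e^{-rs}\cos\Big(a(s)-\frac{\pi\beta}2\Big)+e^{rs}\cos\Big(a(s)+\frac{\pi\beta}2\Big)\Big]ds.$$
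This is positive, because $0\leq a(s)<\frac\pi2(1-\beta)$.
\end{proof}

We now introduce the objects needed for the dual function. Put $m=\phi(0)>0$, and define $\lambda_k>0$ by $\theta(\lambda_k)=\pi(k-\frac12)$. Then
\begin{equation}\label{eq:equi}
t^\beta|\phi(t)|\leq1,\qquad\lambda_k^\beta\phi(\lambda_k)=(-1)^{k-1}.
\end{equation}
By \eqref{eq:poisson},
\begin{equation}\label{eq:nodes}
\begin{aligned}
&\theta'>1,\quad\pi(k-1)<\lambda_k<\pi(k-\tfrac12)&&\text{if }\beta<1,\\
&\theta'\leq1,\quad\theta'\text{ is non-decreasing},\quad\pi(k-\tfrac12)\leq\lambda_k\leq\pi k&&\text{if }\beta\geq1.
\end{aligned}
\end{equation}
Define an even distribution $\ell$ and its profile $L$ by
\begin{gather*}
\langle\ell,u\rangle=\frac1{\beta m}\int_{-1}^1\big(\beta u(t)+tu'(t)\big)f(t)\,dt,\\
L(z)=\frac{\beta\phi(z)+z\phi'(z)}{\beta m}=\frac{z^{1-\beta}\theta'(z)\cos\theta(z)}{\beta m}.
\end{gather*}
On $(-1,1)$ we have $\beta m\,\ell=(\beta-1)f-tf'$. By Lemma \ref{lem:measure}, $\ell$ is a probability measure if $\beta\geq1$. For $\beta>1$, it has a density which increases on $(0,1)$, with $\ell(0)>0$. For $\beta\leq1$, we have $\ell\leq0$ on $(-1,1)$.

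The only zeros of $L$ in the right half-plane are the $\lambda_k$, and $L(is)=\langle\ell,\cosh(s\,\cdot)\rangle>0$. Hence $L(z)=\prod_k(1-z^2/\lambda_k^2)$. By \eqref{eq:asym},
\begin{equation}\label{eq:Llower}
|L(z)|\gtrsim|z|^{1-\beta}e^{|\Im z|}\quad\text{on the circles }|z|=\theta^{-1}(\pi n),\ n\text{ large}.
\end{equation}
Put
$$G_k(z)=\frac{L(z)}{1-z^2/\lambda_k^2},\qquad w_k=\frac1{G_k(\lambda_k)}=(-1)^{k-1}\frac{2\beta m\lambda_k^{\beta-2}}{\theta'(\lambda_k)^2}.$$
The function $G_k$ is integrable on $\R$, with norm at most polynomial in $k$. So it is the profile of an even function $g_k\in C(\R)$ supported in $[-1,1]$, and $\norm{g_k}_\infty$ grows at most polynomially. We have $\int g_k=1$ and $g_k+\lambda_k^{-2}g_k''=\ell$.

For a function $v$, put $U_kv(t)=\lambda_k\int_0^t\sin(\lambda_k(t-x))v(x)\,dx$. Then $u=U_kv$ solves $u+\lambda_k^{-2}u''=v$. Therefore
\begin{equation}\label{eq:U}
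\int|x|^pg_k\,dx=\langle\ell,U_k|x|^p\rangle,\qquad p\geq0.
\end{equation}

\begin{lemma}\label{lem:signs}
If $p=0$ or $p\geq\max(0,1-\beta)$, then
\begin{equation}\label{eq:signs}
0<\int|x|^pg_k\,dx\leq2\langle\ell,|x|^p\rangle\leq\begin{cases}2,&\beta\geq1,\\2(\beta+p)/\beta,&\beta<1.\end{cases}
\end{equation}
If $\beta\leq1$, $p>0$ and $q=p+\beta-1$, there is $C>0$, independent of $k$, such that
\begin{equation}\label{eq:frac}
\langle\ell,|x|^p\rangle=C\int r^{1+q}\,d\rho(r),\qquad\int|x|^pg_k\,dx=C\int r\,(U_kx^q)(r)\,d\rho(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\leq1$, and let $\mathcal I^\beta$ be the Riemann--Liouville integral with base point $0$. If $u(0)=0$, then $\mathcal I^\beta(\beta u+tu')(r)=r\,\mathcal I^\beta u'(r)$. For even $u$, formula \eqref{eq:rho} therefore gives
$$\langle\ell,u\rangle=\frac2{\beta m}\int_{(0,1]}r\,\mathcal I^\beta u'(r)\,d\rho(r).$$
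Take $u=|x|^p$ and $u=U_k|x|^p$, and note that $\mathcal I^\beta$ commutes with $U_k$. This proves \eqref{eq:frac}.

For $q\geq0$ and $r>0$, an integration by parts gives
$$(U_kx^q)(r)=\int_{[0,r]}\big(1-\cos\lambda_k(r-x)\big)\,d(x_+^q)\in[0,2r^q].$$
This quantity is positive if $q>0$, and positive for almost every $r$ if $q=0$. Now \eqref{eq:signs} is trivial for $p=0$. For $p>0$, it follows from \eqref{eq:U} if $\beta\geq1$, and from \eqref{eq:frac} if $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comb}]
In Steps 1--4 we assume \eqref{eq:range} and put $p=\alpha-2$. Define $H$ by \eqref{eq:H}, with
$$D=\langle\ell,|x|^\alpha\rangle,\qquad c_k=w_k\Big(D-\int|x|^\alpha g_k\Big)=\frac{\alpha(\alpha-1)w_k}{\lambda_k^2}\int|x|^pg_k.$$
The last equality uses $\ell-g_k=\lambda_k^{-2}g_k''$. By \eqref{eq:signs}, $(-1)^{k-1}c_k>0$ and $c_k=O(k^{\beta-4})$. Thus $H$ is continuous, and it is $C^1$ if $\beta\leq1$.

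\textbf{Step 1: $H=0$ on $[-1,1]$.} By construction, $\int Hg_k=0$ for every $k$. Let $\chi\in C_c^\infty(-1,1)$ be even, with profile $X$. By \eqref{eq:Llower} and the residue theorem, $X=\sum w_kX(\lambda_k)G_k$. Hence $\chi=\sum w_kX(\lambda_k)g_k$ uniformly, and so $\int H\chi=0$.

\textbf{Step 2: $H>0$ on $(1,2]$.} Since $L(\lambda_k)=0$, the function $E(x)=\langle\ell,H(x+\cdot)\rangle$ is given by
$$E(x)=\frac1{\beta m}\int_0^1(\beta B+t\,\partial_tB)f(t)\,dt-D,\qquad B=|x+t|^\alpha+|x-t|^\alpha.$$
For $x,t>0$, we have $\partial_xB>0$ and $\partial_x\partial_tB=\alpha(\alpha-1)(|x+t|^p-|x-t|^p)\geq0$. So $E(0)=0$ and $E'>0$ on $(0,1]$.

Let $h(x)=H(1+x)$ for $0\leq x\leq1$. If $\beta>1$, then Step 1 gives $E=P*h$ with $P(u)=\ell(1-u)$. If $\beta\leq1$, it gives $E=P*h'$, that is, $(P*h)'=E$, where
$$P(1-t)=\frac1{\beta m}\Big(tf(t)+\beta\int_t^1f\Big).$$
This expression equals $\frac12$ at $t=0$ and has derivative $-\ell\geq0$. In both cases Lemma \ref{lem:volterra} applies, and $h>0$ on $(0,1]$.

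\textbf{Step 3: $H>0$ on $[2,\infty)$.} First let $\beta\geq1$. By \eqref{eq:nodes}, $|w_k|$ is non-increasing. Also $\lambda_{k+1}-\lambda_k\geq\pi\geq\lambda_1$, so $\lambda_k\geq k\lambda_1$. Therefore
$$|w_k|\leq w_1=\prod_{n\geq2}\Big(1-\frac{\lambda_1^2}{\lambda_n^2}\Big)^{-1}\leq\prod_{n\geq2}\Big(1-\frac1{n^2}\Big)^{-1}=2.$$
From \eqref{eq:signs} we get $c_1\leq w_1D\leq2$ and $|c_k|\leq4\alpha(\alpha-1)\lambda_k^{-2}$. Moreover, $\sum_{k\geq2}\lambda_k^{-2}\leq\frac12-\frac4{\pi^2}<0.1$. Thus, for $x\geq2$,
$$H(x)\geq2^\alpha-3-0.4\,\alpha(\alpha-1).$$
The right-hand side equals $0.2$ at $\alpha=2$ and increases with $\alpha$.

Now let $\beta<1$, and write $\lambda=\lambda_1<\frac\pi2$. Since $H(0)=0$ and $c_k<0$ for even $k$,
\begin{equation}\label{eq:odd}
H(x)\geq x^\alpha-c_1(1-\cos\lambda x)-2\sum_{k=3,5,\dots}c_k.
\end{equation}

We first estimate the term with $c_1$. On $(-1,1)$ we have $g_1''+\lambda^2g_1\leq0$, and $g_1(\pm1)=0$. As $\lambda<\frac\pi2$, the maximum principle gives $g_1\geq0$. Hence $g_1$ is concave on $[-1,1]$ and non-increasing on $[0,1]$, so that $\int|x|^pg_1\leq1/(p+1)$. From $\lambda_n>\pi(n-1)$ we get $w_1\leq\lambda/\sin\lambda$. Finally, $|\sin(\lambda x/2)|\leq\frac x2\sin\lambda$ for $x\geq2$. Altogether,
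$$c_1(1-\cos\lambda x)\leq\frac{\alpha x^2}2\,\frac{\sin\lambda}\lambda\leq\frac{\alpha x^2}2\Big(1-\frac{\lambda^2}7\Big).$$
The equation $L(\lambda)=0$ reads $\int_0^1(\beta\cos\lambda t-\lambda t\sin\lambda t)f(t)\,dt=0$. The bracket decreases in $t$, so $\beta\cos\lambda\leq\lambda\sin\lambda$. It follows that $\lambda^2\geq\frac23\beta$.

For the remaining terms, note that $m\cos1\leq\phi(1)\leq1$, so $m<2$. By \eqref{eq:nodes}, $|w_k|\leq4\beta/\lambda_k$ for $k\geq2$. Then \eqref{eq:signs} gives
$$2\sum_{k=3,5,\dots}c_k\leq\frac{16\,\zeta(3)}{(2\pi)^3}\,\alpha(\alpha-1)(\beta+p)\leq0.08\,\alpha(\beta+p\alpha).$$
Substituting these bounds into \eqref{eq:odd}, we obtain for $x\geq2$
$$\frac{4H(x)}{x^2}\geq\big(2^\alpha-2\alpha-0.08\,p\alpha^2\big)+\Big(\frac4{21}-0.08\Big)\alpha\beta.$$
This is positive, because $2^\alpha-2\alpha\geq0.77p+0.96p^2+0.22p^3\geq0.08\,p(p+2)^2$.

\textbf{Step 4: extremality and uniqueness.} We have shown that $H_d$ vanishes on $[0,1]$ and is positive on $(1,\infty)$. By \eqref{eq:equi} and Lemma \ref{lem:dual}, $\mu_{\beta,d}$ is an extremizer. The formula for $C^*_{2,\beta,d}$ follows from $\int|x|^2d\mu_{\beta,d}=-d\,\phi''(0)$.

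Let $\tilde\mu$ be any extremizer, rescaled as in Lemma \ref{lem:dual}, and put $\varphi(z)=\widehat{\tilde\mu}(z\omega/2\pi)$ with $|\omega|=1$. Then $(\varphi-\phi)/L$ is entire. By \eqref{eq:Llower} it is a polynomial. It tends to $0$ along the points $\theta^{-1}(\pi n)$, since $\varphi-\phi=O(t^{-\beta})$ on the real axis. Hence $\varphi=\phi$.

\textbf{Step 5: necessity.} Let $d=1$ and $\beta\leq1$, and suppose that $\alpha<3-\beta$ and $\alpha\neq2$. Put $D=\langle\ell,|x|^\alpha\rangle$, $\Delta_k=D-\int|x|^\alpha g_k$ and $q=\alpha+\beta-1\in(-1,2)$. By \eqref{eq:frac},
$$\Delta_k=C\lambda_k^{-q}\int r\,Y(\lambda_kr)\,d\rho(r),\qquad Y(y)=y^q-\int_0^y\sin(y-x)x^q\,dx.$$
Deform the path in $\int_0^ye^{-ix}x^qdx$ to the two vertical rays going down from $0$ and from $y$. This gives
$$Y(y)=\Gamma(q+1)\cos\Big(y-\frac{\pi q}2\Big)+O(y^{q-2}),\qquad y\to\infty.$$
By the Riemann--Lebesgue lemma and dominated convergence, only the atom of $\rho$ contributes in the limit. Since $\lambda_k=\pi(k-1+\frac\beta2)+o(1)$, we find
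$$\lambda_k^q\Delta_k=\tfrac12C\,\Gamma(q+1)(-1)^{k-1}\sin\frac{\pi\alpha}2+o(1).$$
As $\sin\frac{\pi\alpha}2\neq0$, we can fix $k$ with $\Delta_k<0$.

For small $\varepsilon>0$, the function $f-\varepsilon g_k$ is non-negative, because $f\geq f(0)>0$ on $(-1,1)$. Its profile satisfies
$$t^\beta(\phi-\varepsilon G_k)(t)=\sin\theta(t)-\varepsilon\,\frac{t\theta'(t)}{\beta m(1-t^2/\lambda_k^2)}\cos\theta(t).$$
Near $\lambda_k$ this has modulus at most $1$, since $G_k$ and $\phi$ have the same sign there. Elsewhere the fraction is bounded, so the modulus is at most $1+O(\varepsilon^2)$. Let $I=\int|x|^\alpha f$, which equals $\beta Dm/(\alpha+\beta)$ by the definition of $D$. Then
$$\log C_{\alpha,\beta,1}(f-\varepsilon g_k)\leq\log C_{\alpha,\beta,1}(f)+\frac{\beta\Delta_k}I\,\varepsilon+O(\varepsilon^2).$$
Hence $f$ is not an extremizer.
\end{proof}

\section{Proof of Theorem \ref{th:sphere}}\label{sec5}

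\begin{proof}[Proof of Theorem \ref{th:sphere}]
By the product formula, $tj'(t)/j(t)$ is strictly decreasing up to the first zero of $j$. So $\lambda$ is the only critical point of $t^\beta j(t)$ before that zero. It does not exceed the first critical point of $t^{(d-1)/2}j(t)$. Lemma \ref{lem:sonin}(c) now shows that $t^\beta|j(t)|$ attains its supremum at $\lambda$. Unless $(\beta,d)=(1,3)$, it also shows that the supremum outside any neighborhood of $\lambda$ is strictly smaller. Set
$$H_d(r)=j(\lambda r)-j(\lambda)+\frac\beta\alpha\,j(\lambda)(r^\alpha-1).$$
Then $H_d(1)=0$, and $H_d(0)\geq0$ exactly when $\alpha\geq\alpha_0$.

Let $\alpha\geq\alpha_0$. Using $\lambda j'(\lambda)=-\beta j(\lambda)$, we can write
$$H_d'(r)=r^{\alpha-1}\big(w(1)-w(r)\big),\qquad w(r)=\frac{\lambda^2}d\,r^{2-\alpha}j_{d/2}(\lambda r).$$
Let $R>1$ be the first positive zero of $w$. On $(0,R)$ the function $rw'/w$ is strictly decreasing. So $w$ either decreases there, or first increases and then decreases. It cannot increase on all of $(0,1]$, since that would give $H_d(0)<0$. Hence $H_d$ increases on $[1,R]$. On $[0,1]$ it either decreases, or first increases and then decreases.

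By Bessel's equation, $j^2+j'^2$ is non-increasing. Thus $j(\lambda r)\geq j(\lambda R)$ for $r\geq R$. We conclude that $H_d(r)>0$ for $r\notin\{0,1\}$. Lemma \ref{lem:dual} gives the extremality of the sphere. It also gives uniqueness among radial measures, because an extremizer has no atom at the origin.

For $\alpha=2$, the function $w$ decreases on $(0,R)$, so $H_d(0)>0$. This shows that $\alpha_0<2$.

Finally, let $\alpha<\alpha_0$ and $(\beta,d)\neq(1,3)$. Choose $r>0$ with $H_d(r)<0$, and let $\mu_\varepsilon$ have profile $j(t)+\varepsilon j(rt)$. Since the maximum at $\lambda$ is strict,
$$\sup_{t>0}t^\beta|j(t)+\varepsilon j(rt)|=\lambda^\beta\big(j(\lambda)+\varepsilon j(\lambda r)\big)+o(\varepsilon).$$
The right derivative of $\log C_{\alpha,\beta,d}(\mu_\varepsilon)$ at $\varepsilon=0$ is therefore
$$\alpha\,\frac{j(\lambda r)}{j(\lambda)}+\beta r^\alpha-\alpha-\beta=\frac{\alpha H_d(r)}{j(\lambda)}<0.\qedhere$$
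\end{proof}

\section{Appendix: inequalities for Bessel functions}

We first record some classical consequences of the Sturm--Sonin method.

\begin{lemma}\label{lem:sonin}
Let $\nu>-1$, $u(t)=\sqrt t\,J_\nu(t)$ and $Q(t)=1-(\nu^2-\frac14)t^{-2}$.
\begin{enumerate}[label=(\alph*)]
\item If $|\nu|\leq\frac12$, then $u^2\leq\frac2\pi$. The $k$-th positive zero $\lambda_k$ satisfies $\lambda_k\geq\pi(k+\frac\nu2-\frac14)$ and $u'(\lambda_k)^2\geq\frac2\pi$.
\item If $|\nu|\geq\frac12$, then $Qu^2\leq\frac2\pi$.
\item Let $\nu\geq\frac12$, and let $t_1$ be the first positive critical point of $u$. Then $|u|\leq u(t_1)$ on $[t_1,\infty)$. If $\nu>\frac12$, then $\sup_{t\geq t_2}|u(t)|<u(t_1)$ for every $t_2>t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u''+Qu=0$. The functions $u'^2+Qu^2$ and $u^2+u'^2/Q$ tend to $\frac2\pi$ at infinity. Their derivatives are $Q'u^2$ and $-Q'u'^2/Q^2$. This gives all the bounds for $u$ and $u'$; in (c), note that $Q(t_1)>0$, because $u$ is convex and increasing while $Q\leq0$.

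In (a) we have $Q\geq1$, so consecutive zeros are at most $\pi$ apart. Thus $\lambda_k-\pi k$ is non-increasing, and its limit is $\pi(\frac\nu2-\frac14)$.
\end{proof}

From now on we use the notation of Section \ref{sec3}, with $\nu=-\frac\alpha2$.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem \ref{th:bessel}, $t^\beta A(t)^2W(t)\leq2$ for all $t>0$.
\end{lemma}

\begin{proof}
Write
$$A(t)^2=M(\alpha)\,t^{\alpha-1}\,\frac\pi2u(t)^2,\qquad M(\alpha)=\frac{2^{1-\alpha}}\pi\,\Gamma\Big(1-\frac\alpha2\Big)^2.$$
The function $M$ is log-convex, with $M(0)=\frac2\pi$ and $M(1)=1$. If $\beta\leq2$, then $t^\beta W\leq1$. This settles the case $\alpha\leq1$, $\beta\leq2$, where $|A|\leq1$.

Next, let $\alpha<1$ and $\beta=2+\delta$, with $0<\delta\leq1-\alpha$. Since $\sum\lambda_k^{-2}=(4-2\alpha)^{-1}$, we have $A(is)^2\leq e^{s^2}$. Therefore $W\leq t^{-\beta}+Nt^{-2}$, where
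$$N=\sigma_\delta\int_0^\infty(1-e^{-s^2})s^{-1-\delta}ds=\frac1{\Gamma(1+\delta/2)}\leq e^{0.29\delta}\leq\Big(\frac\pi2\Big)^\delta.$$
By Lemma \ref{lem:sonin}(a) and log-convexity, $A(t)^2\leq\min(1,(\pi t/2)^{\alpha-1})\leq(\pi t/2)^{-\delta}$. Hence $t^\beta A^2W\leq A^2+Nt^\delta A^2\leq2$.

Finally, let $1<\alpha\leq\frac32$, and put $v=4-2\alpha$. For $t^2\leq2v$, the power series of $A$ alternates, and its terms decrease from the second one on. So $1-t^2/v\leq A(t)\leq1$, and $t^\beta A^2W\leq1$.

For $t^2\geq2v$, we use $A(is)\geq1+s^2/v$ to get
$$W(t)\leq\frac{\sigma_\beta}{t^2}\int_0^\infty\frac{s^{1-\beta}\,ds}{(1+s^2/v)^2}=\frac{\beta\,v^{1-\beta/2}}{2t^2}.$$
Combine this with Lemma \ref{lem:sonin}(b), and use $\alpha+\beta\leq3$ and $v\leq2$. We obtain
$$t^\beta A^2W\leq\frac{M(\alpha)}{1-(\alpha^2-1)/(8v)}\cdot\frac\beta2\,2^{\alpha+\beta/2-2}.$$
The first factor increases with $\alpha$. If $\alpha\leq\frac43$ and $\beta\leq3-\alpha$, it is at most $1.814\cdot\frac{96}{89}<2$, and the second factor is at most $\frac{3-\alpha}2\,2^{(\alpha-1)/2}\leq1$. If $\alpha\leq\frac32$ and $\beta\leq1$, the first factor is at most $2.96\cdot\frac{32}{27}<4$, and the second is at most $\frac12$.
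\end{proof}

\begin{lemma}\label{lem:far}
Let $H$ be given by \eqref{eq:H} and \eqref{eq:ck}.
\begin{enumerate}[label=(\alph*)]
\item If $\frac12\leq\alpha\leq\frac32$, then $H(x)>0$ for $x\geq3$.
\item If $0<\alpha\leq\frac12$, then $H_2(r)>0$ for $r\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H(x)\geq3^\alpha-2D$. The function $3^{-\alpha}D$ is log-convex in $\alpha$, so it suffices to check the endpoints. At $\alpha=\frac12$ we have $2D<1.70<3^{1/2}$. At $\alpha=\frac32$ we have $2D<3.71<3^{3/2}$.

(b) Lemma \ref{lem:sonin}(a) gives
$$c_k\leq\pi\alpha\,\Gamma(1+\alpha)\lambda_k^{-1-\alpha},\qquad\lambda_k\geq\pi\Big(k-\frac38\Big),\qquad|J_0(y)|\leq\sqrt{\frac2{\pi y}}.$$
By convexity, $\sum_k(k-\frac38)^{-3/2}\leq(\frac58)^{-3/2}+\int_{9/8}^\infty y^{-3/2}dy<3.91$. Also,
$$\kappa_2=\frac{2^{-\alpha}\Gamma(1+\alpha)}{\Gamma(1+\gamma)^2}\geq2^{-\alpha}\Gamma(1+\alpha),\qquad\frac D{\kappa_2}=\frac{\pi\gamma}{\sin\pi\gamma}\leq1+\frac{\alpha^2}2.$$
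For $r\geq3$, it follows that
$$\sum_kc_k|J_0(\lambda_kr)|\leq\alpha\kappa_2\Big(\frac{16}{5\pi}\Big)^\alpha\,\frac{3.91\sqrt{2/3}}\pi\leq1.03\,\alpha\kappa_2.$$
Hence $H_2(r)/\kappa_2\geq3^\alpha-1-\frac12\alpha^2-1.03\,\alpha$. This is positive, since $3^\alpha\geq1+1.09\,\alpha+0.6\,\alpha^2$.
\end{proof}

\end{document}
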